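\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{hyp}[1]{\par\medskip\noindent\textbf{Assumption #1. }\itshape}{\par\medskip}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\MP}{\mathcal M_{\mathrm P}}
\newcommand{\Mut}{\mathcal T}
\newcommand{\HM}{H^{\mathrm M}}
\newcommand{\tZ}{\tilde Z}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title{Splitting trees with mutations at birth:\\
A short proof of the convergence of the marked coalescent point process}
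\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a splitting tree in which each newborn is a mutant with a probability that may depend on her lifetime. The marked coalescent point process records the genealogy of the individuals alive at a level $\tau$, together with the mutations on their lineages. Delaporte proved that in large populations, under either of two regimes for the mutations, it converges to a Poisson point measure described by the excursions of a Lévy process.

We give a short proof of this theorem under the same assumptions. The factorial moment measures of the mutations on a lineage are explicit products in two monotone functions, and the convergence of these functions is read from Laplace transforms. No limit theorem for local times, ladder processes or Markov chains is needed. The proof treats both regimes at once, and shows that the intensity measures converge in total variation away from the short lineages.
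\end{abstract}

\section{Introduction}

In a splitting tree (\cite{GK}, \cite{L}), individuals reproduce independently, and the birth levels and lifetimes of the children of each of them form a Poisson measure with intensity $\dd t\,\Lambda(\dd u)$ along her life. The lifespan measure $\Lambda$ may be infinite, provided that it integrates $1\wedge u$. The tree is \emph{marked} by declaring a child with lifetime $u$ to be a mutant with probability $f(u)$, independently for different children. Mutations have no effect on reproduction.

The genealogy of the population alive at a fixed level is a coalescent point process. Popovic \cite{P} found its scaling limit for critical trees with exponential lifetimes, and Lambert \cite{L} described it for general lifetimes. Allelic partitions are studied in \cite{CL} and \cite{CH} for mutations at constant rate, in \cite{R} for mutations at birth, and in \cite{B10} for Galton--Watson trees with rare mutations. Delaporte \cite[Th.~3.2 and 3.7]{D2} obtained the scaling limit of the genealogy together with its mutations at birth; see \cite{ADL} for an application to sampling. Her theorem is the subject of this paper. We know of no earlier proof besides the original one.

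\paragraph*{Genealogy of the $n$-th population}
Given the number of individuals alive at level $\tau$, their marked lineages (the first one excepted) are i.i.d., and each is read from an excursion of a spectrally positive Lévy process. After time reversal, mutations are marked jumps of the supremum. We take this reduction from \cite{L} and \cite{D2}. The problem is then to pass to the limit in the law of one lineage.

In \cite{D2}, the successive mutations deeper than $\eps$ are described by a Markov chain. Its initial law and its transitions are computed and shown to converge. This rests on the joint convergence of the Lévy process, its local time at the supremum and its marked ladder height process, proved in the companion paper \cite{D1} by the method of \cite{CD}. The transitions are delicate because they involve the \emph{absence} of mutations between two depths.

\paragraph*{Convergence results}
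We count all $k$-tuples of mutations, consecutive or not, so that this constraint disappears. Let $W$ be the scale function. The intensity of lineages with mutations at depths $a_1<\dots<a_k$, and possibly others, and with coalescence depth at most $h$, is
\begin{equation}\label{intro}
m(a_1)\ \prod_{j=1}^{k-1}W(a_{j+1}-a_j)\big[m(a_{j+1}-a_j)-m(a_{j+1})\big]\ \frac{W(h-a_k)}{W(h)},
\end{equation}
where $m$ is an explicit nonincreasing function. The same formula holds for the $n$-th population and for the limit. The assumptions make the Laplace transforms of $W$ and $Wm$ converge, and monotonicity turns this into the almost everywhere convergence of \eqref{intro}. Inclusion--exclusion then gives the convergence in total variation of the rescaled law of a lineage, on the lineages deeper than any $\eps>0$.

The new ingredients are formula \eqref{intro} and this use of monotonicity. Recovering a point process from its factorial moments is classical \cite[Section 5.4]{DVJ}. Moment methods are applied to mutations on splitting trees in \cite{R} and \cite{CH}, and to limits of genealogies in \cite{FS}, where the tuples consist of individuals. We rely on Lambert's contour theorem and on textbook fluctuation theory, and we use no result of \cite{D1} or \cite{D2}.

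\paragraph*{Outline}
Section \ref{sec:prelim} fixes the mode of convergence and lists the classical facts that we need. The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. The appendix derives the convergence of $W$ and $m$ from the assumptions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topology}\label{sec:topo}

Fix $\tau>0$, and call $\tau-\ell$ the \emph{depth} of the level $\ell$. Let $\MP$ be the set of point measures
\[
\sigma=\delta_{(h,0)}+\sum_{a\in A}\delta_{(a,1)},\qquad 0<h<\tau,\quad A\subset(0,h]\text{ finite},
\]
with the $\sigma$-field generated by the evaluation maps. We write $\sigma=(A,h)$ and $\MP^\eps=\{h\ge\eps\}$. The total variation of a signed measure $\mu$ on a set $B$ is denoted by $\|\mu\|_B$.

For random point measures on $\R_+\times\MP$, we write $\Sigma_n\Rightarrow\Sigma$ if $\E(e^{-\Sigma_n(F)})\to\E(e^{-\Sigma(F)})$ for every measurable $F\ge0$ that vanishes outside $\R_+\times\MP^\eps$ for some $\eps>0$, and such that $F(\cdot,\sigma)$ is Lebesgue-a.e.\ continuous for each $\sigma$. No continuity in $\sigma$ is required. This therefore implies vague convergence in distribution for any Polish topology generating the $\sigma$-field of $\MP$, the sets $\MP^\eps$ serving as bounded sets. It also implies the joint convergence of the counts $\Sigma_n(I\times B)$, for intervals $I$ and arbitrary measurable sets $B\subset\MP^\eps$.

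\subsection{Excursion theory for spectrally positive Lévy processes}\label{sec:levy}

Let $X$ be a Lévy process with no negative jumps and non-monotone paths, started from $x$ under $\P_x$, and write $\P=\P_0$. It has Lévy measure $\Lambda$, Gaussian coefficient $b$ and Laplace exponent $\psi(\lambda)=\log\E(e^{-\lambda X_1})$. Let $\eta$ be the largest root of $\psi$, and $\phi$ the inverse of $\psi$ on $[\eta,\infty)$. First entrance times are denoted by $T^B$, with $T^x=T^{\{x\}}$, and running suprema by a bar.

\paragraph*{Scale function}
The function $W$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and has Laplace transform $1/\psi$ on $(\eta,\infty)$. We have $W(0)=1/c$ if $X$ has finite variation and drift $-c$, and $W(0)=0$ otherwise. For $x,h>0$,
\begin{equation}\label{exit}
\P_x(T^0<T^{(h,\infty)})=\frac{W(h-x)}{W(h)},\qquad \P_x(T^0<\infty)=e^{-\eta x}.
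\end{equation}
Started from $x\in(0,h)$ and killed on leaving $(0,h)$, the process has mean occupation density
\begin{equation}\label{green}
G_h(x,y)=\frac{W(h-x)W(y)}{W(h)}-W(y-x),\qquad y<h.
\end{equation}
Started from $-h$ and killed on entering $(0,\infty)$, it has mean occupation density
\begin{equation}\label{green2}
e^{-\eta y}W(h)-W(h-y)\quad\text{at the point }-y<0.
\end{equation}
See \cite[Th.~8.1, Lemma 8.6, Th.~8.7, Cor.~8.8]{K}. By \eqref{exit}, $W(h-x)/W(h)$ is nondecreasing in $h$, so $\log W$ is concave on $(0,\infty)$. We write $W'$ for the right derivative.

For $x>0$, let $\Q_x$ be the law of $\omega=(X_t)_{0\le t<T^0}$ under $\P_x(\,\cdot\,;T^0<\infty)$. The lifetime of $\omega$ is denoted by $\zeta$, and $\omega^t=\omega(t+\cdot)$ is the shifted path. The probability measure $\Q_x^*=e^{\eta x}\Q_x$ is the law of the Lévy process with exponent $\psi(\eta+\cdot)$, killed at $0$ \cite[Lemma VII.7]{B}.

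\paragraph*{Excursions from the supremum}
If $X$ has infinite variation, let $L$ be its local time at the supremum, normalized by $\E\int_0^\infty e^{-t}\dd L_t=\phi(1)$, and let $N$ be the excursion measure of $X-\bar X$. The Wiener--Hopf factorization \cite[Cor.~VII.2, Th.~VII.4]{B} gives three facts. The ladder height process $H^+=\bar X\circ L^{-1}$ has exponent $\psi(\lambda)/(\lambda-\eta)$, hence drift $b^2/2$ and killing rate $1/W(\infty)$. We have $\E\int_0^\infty e^{-qt}\dd L_t=\phi(q)/q$ for $q>0$. At an independent exponential time of rate $q$, the variable $\bar X-X$ is exponential of rate $\phi(q)$.

Write $\chi=\inf\{t>0:\epsilon(t)\ge0\}$ for an excursion $\epsilon$. By the compensation formula, the last two facts give $N(\int_0^\chi e^{-qt}\one_{\{-\epsilon(t)\in\dd y\}}\dd t)=e^{-\phi(q)y}\dd y$. Letting $q\downarrow0$,
\begin{equation}\label{occ}
N\Big(\int_0^\chi\one_{\{-\epsilon(t)\in\dd y\}}\,\dd t\Big)=e^{-\eta y}\,\dd y,\qquad y>0.
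\end{equation}

\paragraph*{Excursions away from zero}
Let $N'$ be the excursion measure of $X$ away from $0$, for the local time $\mathscr L$ normalized as an occupation density:
\begin{equation}\label{norm}
\int_\R\E_x\Big(\int_0^\infty e^{-t}\,\dd\mathscr L_t\Big)\dd x=1.
\end{equation}
In finite variation, $\mathscr L$ is a multiple of the number of visits to $0$, and $N'$ is a multiple of the law of $X$ up to its first return to $0$. In infinite variation, \eqref{norm} is the normalization $\E\int_0^\infty e^{-t}\dd\mathscr L_t=\phi'(1)$ of \cite{D2}. Indeed the integrand in \eqref{norm} is proportional to $u(-x)$, where $u$ is the $1$-resolvent density, and $u(0)=\phi'(1)$ (\cite[Cor.~II.18]{B}, \cite[Cor.~8.9]{K}).

Under $N$ and $N'$, the excursion is strong Markov with the transitions of $X$ until it ends, and the compensation formula for jumps holds (\cite[Ch.~IV]{B}, \cite[Section 4]{PPR}). Having no negative jumps, it is negative exactly on $(0,\chi)$. For finite $s\in(0,\chi]$, define the reversed path
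\[
r_s\epsilon=\big(-\epsilon((s-t)-)\big)_{0\le t<s}.
\]
We denote by $N''$ the law of the pair $\omega=r_\chi\epsilon$, $J=\epsilon(\chi)-\epsilon(\chi-)$, under $N'(\,\cdot\,;0<\chi<\infty)$. The path $\omega$ has no negative jumps and reaches $0$ at its lifetime $\zeta=\chi$.

\section{The limit theorem for splitting trees with mutations at birth}\label{sec:results}

\subsection{JCCP of a marked splitting tree}\label{sec:jccp}

We use the following results of Lambert \cite[Th.~3.4, Cor.~3.5, Th.~4.3]{L} on the jumping chronological contour process (JCCP) $Y$ of a splitting tree truncated at a fixed level. It is a Lévy process with drift $-1$ and Lévy measure the lifespan measure, killed at $0$, whose jumps over the truncation level are cut at that level. Its visits to that level enumerate the individuals alive there. A jump at time $s$ is a birth at level $Y(s-)$. The newborn is the individual visited at time $t\ge s$, or one of her ancestors, if and only if $Y(s-)<\inf_{[s,t]}Y$. The individuals visited at times $s<t$ have coalescence level $\inf_{[s,t]}Y$.

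The size of an uncut jump is the lifetime of the newborn. Given the truncated tree, the lifetimes hidden by cut jumps are independent, with law $\Lambda(\,\cdot\mid(a,\infty))$ for a birth at distance $a$ below the truncation level. By the compensation formula, this is also the conditional law of the corresponding jump of the Lévy process before cutting. So the mutations are obtained by marking each jump with probability $f(u)$, where $u$ is its size before cutting.

\subsection{Definitions and notation}

Let $\mathbb T_n$ be a marked splitting tree with lifespan measure $\Lambda_n$ and continuous mutation function $f_n:\R_+\to[0,1]$. Let $Z_n$ be the finite variation Lévy process with drift $-1$ and Lévy measure $\Lambda_n$. The assumptions are those of \cite{D2}.

\begin{hyp}{A}
For some sequence $d_n>0$, the processes $\tZ_n=(Z_n(d_nt)/n)_{t\ge0}$ converge in distribution to a Lévy process $Z$ with infinite variation.
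\end{hyp}

Put $c_n=d_n/n$ and $g_n(u)=f_n(nu)$. The process $\tZ_n$ has drift $-c_n$. Its Lévy measure, exponent and scale function are denoted by $\tL_n$, $\psi_n$ and $W_n$. In limit statements, symbols without an index refer to $Z$.

\begin{hyp}{B.1}
Each $f_n$ is a constant $\theta_n$, and $c_n\theta_n\to\theta\in[0,\infty)$.
\end{hyp}

\begin{hyp}{B.2}
The functions $g_n(u)/(1\wedge u)$ converge uniformly on $(0,\infty)$ to $f(u)/(1\wedge u)$, and $f(u)/u\to\kappa\in[0,\infty)$ as $u\downarrow0$.
\end{hyp}

Divide the lengths in $\mathbb T_n$ by $n$, and condition on there being $I_n\sim c_n$ individuals alive at level $\tau$. Label them $0,\dots,I_n-1$ in contour order. For $i\ge1$, let $\sigma_n^{(i)}=(A,h)$, where $h$ is the coalescence depth of $i$ and $i-1$, and $A$ is the set of depths in $(0,h]$ of the mutant births on the lineage of $i$. The \emph{marked coalescent point process} is
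\[
\Sigma_n=\sum_{i=1}^{I_n-1}\delta_{(i/c_n,\,\sigma_n^{(i)})}.
\]

\subsection{Main results}

Under $N''$, the symbols $L$ and $H^+$ denote the local time at the supremum and the ladder height process of $\omega$. We check after Lemmas \ref{lem:rev} and \ref{lem:top} that they are well defined. For a counting function $\pi$, set
\[
\Psi(\pi)=\delta_{(H^+(L(\zeta)-),0)}+\sum_{\ell}\delta_{(H^+(\ell),1)},
\]
where $\ell$ runs over the jump times of $\pi$ in $[0,L(\zeta))$, and $0$ counts as a jump time if $\pi(0)=1$. Below, $\Leb$ is the Lebesgue measure on $[0,1]$.

\paragraph*{Results under Assumption B.1}

\begin{theorem}[{\cite[Th.~3.2]{D2}}]\label{th:B1}
Assume A and B.1, and let $\Theta$ be an independent Poisson process of rate $\theta$. Then $\Sigma_n\Rightarrow\Sigma$, where $\Sigma$ is a Poisson point measure with intensity $\Leb\otimes\Pi^{(1)}$ and
\[
\Pi^{(1)}=N''\big(\Psi(\Theta)\in\cdot\,,\ \sup\omega<\tau\big).
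\]
\end{theorem}

\paragraph*{Results under Assumption B.2}

\begin{theorem}[{\cite[Th.~3.7]{D2}}]\label{th:B2}
Assume A and B.2. There is a counting process $\HM$, started from $0$, with the following properties. Under $\P$, the pair $(H^+,\HM)$ is a subordinator with drift $(b^2/2,0)$, killing rate $1/W(\infty)$ and Lévy measure
\begin{equation}\label{ladder}
\int_0^\infty\dd x\,e^{-\eta x}\,\Lambda(x+\dd y)\,\mathbb B_{f(x+y)}(\dd q)+\kappa b^2\,\delta_0(\dd y)\delta_1(\dd q),
\end{equation}
where $\mathbb B_p$ is the Bernoulli law. Moreover $\Sigma_n\Rightarrow\Sigma$, where $\Sigma$ is a Poisson point measure with intensity $\Leb\otimes\Pi^{(2)}$ and
\[
\Pi^{(2)}=N''\big(\Psi(\epsilon^{\mathrm M}+\HM)\in\cdot\,,\ \sup\omega<\tau\big).
\]
Here $\epsilon^{\mathrm M}$ has conditional law $\mathbb B_{f(J)}$, with $f(0)=0$.
\end{theorem}

\begin{remark}
By \eqref{ladder}, and apart from their common killing, $H^+$ and $\HM$ are independent if and only if $f=0$ $\Lambda$-a.e. When $f$ is positive, this means that $Z$ is a Brownian motion with drift. This is the criterion stated in \cite{D2}, where the degenerate case is not singled out.
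\end{remark}

\paragraph*{A product formula}
Both theorems come from one computation, valid for any $X$ as in Section \ref{sec:levy}. A \emph{marking} of $X$ is a pair $(g,\rho)$, where $g:(0,\infty)\to[0,1]$ is measurable and $\rho\ge0$, such that $\rho=0$ if $X$ has finite variation, and
\[
\beta(\lambda):=\rho\lambda+\int(1-e^{-\lambda u})\,g(u)\,\Lambda(\dd u)<\infty,\qquad\lambda>0.
\]
Given $\omega$ (and $J$), we form a set $\Mut$ of \emph{mutation times} by the following independent choices.
\begin{enumerate}[(a)]
\item Each \emph{record jump}, that is, each $t>0$ with $\omega(t)>\bar\omega(t-)$, is kept with probability $g(\Delta\omega(t))$.
\item If $\rho>0$, we add the atoms of a Poisson measure with intensity $\rho\,\dd L_t$.
\item Under $N''$ only, we add the time $0$ with probability $g(J)$, where $g(0):=0$.
\end{enumerate}
We then set
\[
\sigma=\delta_{(\sup\omega,0)}+\sum_{t\in\Mut}\delta_{(\omega(t),1)},\qquad \Pi=N''(\sigma\in\cdot\,,\ \sup\omega<\tau),
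\]
and define the factorial moment measures $M_k$, $k\ge0$, by
\[
M_k(\varphi)=N''\Big(\sum_{t_1<\dots<t_k\text{ in }\Mut}\varphi\big(\omega(t_1),\dots,\omega(t_k),\sup\omega\big)\Big).
\]
For $0<x<a$, put
\begin{gather*}
m(a)=\rho\,\frac{W'(a)}{W(a)}+\int\Big(1-\frac{W(a-u)}{W(a)}\Big)g(u)\,\Lambda(\dd u),\qquad D(a)=W(a)m(a),\\
K(x,a)=W(a-x)\big[m(a-x)-m(a)\big].
\end{gather*}
The function $m$ is nonincreasing by \eqref{exit} and the concavity of $\log W$. Fubini's theorem gives
\begin{equation}\label{laplace}
\hat D(\lambda):=\int_0^\infty e^{-\lambda a}D(a)\,\dd a=\frac{\beta(\lambda)}{\psi(\lambda)},\qquad\lambda>\eta.
\end{equation}
In particular $m$ is finite, and $0\le K(x,a)\le D(a-x)$. Finally, let $R(a,\cdot)$ be the law of $\sup\omega$ under $\Q_a$. By \eqref{exit}, $R(a,(0,h])=W(h-a)/W(h)$.

\begin{proposition}\label{prop:mom}
We have $M_0(\dd h)=W'(h)W(h)^{-2}\,\dd h$. For $k\ge1$, $M_k=p_k(\mathbf a)\,\dd\mathbf a\,R(a_k,\dd h)$, where
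\[
p_k(a_1,\dots,a_k)=m(a_1)\,K(a_1,a_2)\cdots K(a_{k-1},a_k)\,\one_{\{0<a_1<\dots<a_k\}}.
\]
\end{proposition}

We add an index $n$ to all these objects when they are built from $\tZ_n$ and the marking $(g_n,0)$.

\begin{theorem}\label{th:TV}
Assume A, and let $(g,\rho)$ be a marking of $Z$ such that
\begin{equation}\label{B}
\beta_n(\lambda)\to\beta(\lambda)\quad\text{for all }\lambda>0.
\end{equation}
Then $\|\Pi_n-\Pi\|_{\MP^\eps}\to0$ for every $\eps\in(0,\tau)$, and $\Sigma_n\Rightarrow\Sigma$, where $\Sigma$ is a Poisson point measure with intensity $\Leb\otimes\Pi$.
\end{theorem}

\paragraph*{Example 1: The Brownian case}
If $\psi(\lambda)=\lambda^2/2$, then $W(a)=2a$, $m(a)=\rho/a$, $K(x,a)=2\rho x/a$ and $R(a,\dd h)=ah^{-2}\dd h$ for $h>a$. The product telescopes to $M_k=(2\rho)^k\,\dd\mathbf a\,\dd h/(2h^2)$ on $\{0<a_1<\dots<a_k<h\}$. This is the process of \cite{P}, with Poissonian mutations at rate $2\rho$, as found in \cite{D2}.

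\paragraph*{Example 2: The stable case}
If $\psi(\lambda)=\lambda^\alpha$ with $1<\alpha<2$, and $(g,\rho)=(0,\theta)$, then $W(a)=a^{\alpha-1}/\Gamma(\alpha)$ and $K(x,a)=\theta\,W'(a-x)\,x/a$. On the same set,
\[
M_k=\theta^k\,W'(a_2-a_1)\cdots W'(a_k-a_{k-1})\,W'(h-a_k)\,\dd\mathbf a\,M_0(\dd h).
\]

\section{Proofs of statements}\label{sec:proofs}

\subsection{Preliminary results}

\subsubsection{Consequences of the assumptions}

The following proposition is proved in the appendix. It is the only place where the convergence of $\tZ_n$ is used.

\begin{proposition}\label{prop:cv}
Assume A.
\begin{enumerate}[\upshape(i)]
\item $W_n\to W$ pointwise, $W_n'\to W'$ a.e., and $c_n\to\infty$.
\item Condition \eqref{B} holds with $(g,\rho)=(0,\theta)$ under B.1, and with $(g,\rho)=(f,\kappa b^2)$ under B.2.
\item Under \eqref{B}, we have $\hat D_n(\lambda)\to\hat D(\lambda)$ for $\lambda>\eta$, $\int_0^aD_n\to\int_0^aD$ for $a>0$, and $m_n\to m$ a.e.
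\end{enumerate}
\end{proposition}

\subsubsection{Time reversal}

The next lemma is classical in substance. It is a case of the duality of excursions \cite{GS}; see also \cite{B92}, \cite{OP} and \cite{PPR}. We include a proof, which covers finite and infinite variation together.

\begin{lemma}\label{lem:rev}
\begin{enumerate}[\upshape(i)]
\item For measurable $F\ge0$, $\ N'\big(\int_0^\chi F(r_s\epsilon)\,\dd s\big)=\int_0^\infty\Q_a(F)\,\dd a$.
\item For $h>0$, $N'(T^{-h}<\chi)=1/W(h)$, and the same holds for $N$ in infinite variation. Hence $N''(\sup\omega>h)=1/W(h)-1/W(\infty)$.
\item Let $T$ be a stopping time of the filtration generated by $J$ and $\omega$. Under $N''$, on $\{T<\zeta,\ \omega(T)>0\}$ and given the past at $T$, the path $\omega^T$ has law $\Q^*_{\omega(T)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Work under $\int_\R\P_x\,\dd x$. By the duality lemma \cite[Lemma II.2]{B}, for fixed $t$ the path $(-X_{(t-s)-})_{s<t}$ has the law of $(X_s)_{s<t}$. Up to a null set, it starts above $0$ and hits $0$ exactly when $t$ lies in the negative part of an excursion $\epsilon$ of $X$ away from $0$. If this excursion began at time $t-s$, the reversed path killed at $0$ is $r_s\epsilon$. Apply $F$ to this killed path and integrate against $e^{-t}\dd t$. The compensation formula for excursions and \eqref{norm} give
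\[
\int_0^\infty\Q_a(e^{-\zeta}F)\,\dd a=N'\Big(\int_0^\chi e^{-s}F(r_s\epsilon)\,\dd s\Big).
\]
Now replace $F$ by $e^\zeta F$.

(ii) By (i) and \eqref{exit}, formula \eqref{occ} also holds for $N'$. An excursion visits $(-\infty,-h)$ only after $T^{-h}$. So the Markov property and \eqref{green2} give $e^{-\eta y}=N'(T^{-h}<\chi)\,e^{-\eta y}W(h)$ for a.e.\ $y>h$, and likewise for $N$. Since $X$ leaves every bounded interval, a.e.\ excursion with $\chi=\infty$ is unbounded below, which gives the last claim.

(iii) Let $U_t\ge0$ be a measurable function of $t$, $J$ and $\omega|_{[0,t)}$. With $s=\chi-t$, we have $\omega^t=r_s\epsilon$, while $U_t$ is a function of $\epsilon(s+\cdot)$. The Markov property of $N'$ at time $s$, followed by (i), gives
\[
N''\Big(\int_0^\zeta U_t\,F(\omega^t)\,\dd t\Big)=\int_0^\infty w(a)\,\Q_a(F)\,\dd a
\]
for a function $w$ that does not depend on $F$. The right side is unchanged when $F(\omega)$ is replaced by $\Q^*_{\omega(0)}(F)$. So on the left we may replace $F(\omega^t)$ by $\Q^*_{\omega(t)}(F)$.

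Take $U_t=\delta^{-1}V\one_{\{T<t<T+\delta\}}$, where $V\ge0$ is bounded, determined by the past at $T$, and vanishes unless $T<\zeta$ and $\omega(T)>h$, for some $h>0$. By (ii), $V$ is integrable. Take for $F$ a bounded continuous function of finitely many coordinates, paths being extended by $0$ after $\zeta$. Then $F(\omega^t)$ is right-continuous in $t$ and $\Q_x^*(F)$ is continuous in $x$. Letting $\delta\downarrow0$ gives $N''(VF(\omega^T))=N''(V\Q^*_{\omega(T)}(F))$.
\end{proof}

At time $T^{(\delta,\infty)}$ the path $\omega$ is at its running supremum. In infinite variation, (iii) therefore defines the measure $\dd L$ under $N''$ after this time, and hence on $(0,\zeta)$ by letting $\delta\downarrow0$.

\subsection{Proof of main results}

\subsubsection{Proof of Proposition \ref{prop:mom}}

The formula for $M_0$ is Lemma \ref{lem:rev}(ii). Let $F\ge0$ be a measurable function of a path, and put $v(a)=\Q_a(F)$. We show that
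\begin{equation}\label{palm}
N''\Big(\sum_{t\in\Mut}F(\omega^t)\Big)=\int_0^\infty m(a)v(a)\,\dd a,\qquad
\Q_x\Big(\sum_{t\in\Mut}F(\omega^t)\Big)=\int_x^\infty K(x,a)v(a)\,\dd a.
\end{equation}
This is enough. Indeed, $\omega(t)=\bar\omega(t)$ at a mutation time $t$. So $\sup\omega^t=\sup\omega$, and the record jumps and local time of $\omega^t$ are those of $\omega$ after $t$. By the independence of the choices, and Mecke's formula for (b), the mutations after $t$ are drawn from $\omega^t$ by rules (a) and (b). Thus \eqref{palm} remains true when $F$ also depends on these later mutations. Applying the first identity to $t_1$, and the second to $t_2,\dots,t_k$ in turn, gives the formula for $M_k$.

Both $m$ and $K$ are the sum of a term in $g$ and a term in $\rho$. We obtain these terms separately.

\medskip\noindent\emph{Marked jumps under $N''$.}
Consider a jump of $\epsilon$ at a time $s\le\chi$, from $-a$ to $-a+u$. It corresponds to the time $t=\chi-s$ of $\omega$, and $\omega^t=r_s\epsilon$. It is eligible under (a) or (c) exactly when, from time $s$ on, $\epsilon$ enters $[0,\infty)$ before reaching $-a$. By \eqref{exit}, this has conditional probability $1-W(a-u)/W(a)$ for $u\ne a$. By the compensation formula under $N'$ and Lemma \ref{lem:rev}(i), these mutations contribute
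\[
\int_0^\infty\dd a\,v(a)\int\Big(1-\frac{W(a-u)}{W(a)}\Big)g(u)\,\Lambda(\dd u).
\]
This is the term in $g$ of the first identity.

\medskip\noindent\emph{Marked jumps under $\Q_x$.}
By the Markov property and the compensation formula, they contribute
\[
\int g(u)\,\Lambda(\dd u)\ \E_x\int_0^{T^0}\one_{\{\bar X_t<X_t+u\}}\,v(X_t+u)\,\dd t .
\]
For each $h>x$, the mean time spent before $T^0$ in $\{X_t\in\dd y,\ \bar X_t\le h\}$ is $G_h(x,y)\,\dd y$. We may take $h=y+u$ here: approximate $y+u$ from below by step functions of $y$, and use the continuity of $G_h$ in $h$. The expectation is therefore $\int_x^\infty G_a(x,a-u)\,v(a)\,\dd a$. By \eqref{green},
\[
G_a(x,a-u)=W(a-x)\Big[\frac{W(a-u)}{W(a)}-\frac{W(a-x-u)}{W(a-x)}\Big].
\]
Integrating against $g(u)\Lambda(\dd u)$ gives the term in $g$ of $K(x,a)$.

\medskip\noindent\emph{Poisson mutations.}
Here $X$ has infinite variation, and given $\omega$ the mean contribution is $\rho\int_0^\zeta F(\omega^t)\,\dd L_t$. We have
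\begin{equation}\label{loc}
\Q_x\Big(\int_0^\zeta F(\omega^t)\,\dd L_t\Big)=\E_x\int_0^{T^0}v(\bar X_t)\,\dd L_t=\Q_x\big((Wv)(\sup\omega)\big).
\end{equation}
The first equality is the Markov property at the times $L^{-1}(\ell)$. The second is the compensation formula for excursions from the supremum. Indeed, $\sup\omega$ is the starting level of the first such excursion that reaches $0$, and by Lemma \ref{lem:rev}(ii) excursions from level $a$ do so at rate $1/W(a)$.

The two extreme terms of \eqref{loc} are also equal when $\Q_x$ is replaced by $N''$. To see this, suppose first that $F$ vanishes on paths starting in $[0,\delta]$. Both integrands then depend only on the path after $T^{(\delta,\infty)}$, and Lemma \ref{lem:rev}(iii) applies. Then let $\delta\downarrow0$, by monotone convergence.

It remains to insert the law of $\sup\omega$ in each case:
\[
W(a)\,M_0(\dd a)=\frac{W'(a)}{W(a)}\,\dd a,\qquad
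W(a)\,R(x,\dd a)=W(a-x)\Big[\frac{W'(a-x)}{W(a-x)}-\frac{W'(a)}{W(a)}\Big]\one_{\{a>x\}}\dd a.
\]
There is no atom at $a=x$, because $W(0)=0$. Multiplied by $\rho$, these are the remaining terms of $m$ and $K$. This proves \eqref{palm}.\hfill$\square$

\subsubsection{Mutations at small depths}

The function $m$ need not be integrable at $0$. The following bound deals with this.

\begin{lemma}\label{lem:top}
For $\delta,\eps>0$, $\ M_1\big((0,\delta)\times[\eps,\infty)\big)\le W(\eps)^{-1}\int_0^\delta D(a)\,\dd a$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:mom}, it suffices to show that $R(a,[\eps,\infty))\le W(a)/W(\eps)$. This is clear if $a\ge\eps$, so let $a<\eps$. Under $N''$, a path that exceeds $a$ must hit $a$ on its way to $0$. Lemma \ref{lem:rev}(iii) at $T^a$ gives $N''(\sup\omega\ge\eps)\ge N''(\sup\omega>a)\,\Q_a^*(\sup\omega\ge\eps)$. Since $\Q_a\le\Q_a^*$,
\[
R(a,[\eps,\infty))\le\frac{1/W(\eps)-1/W(\infty)}{1/W(a)-1/W(\infty)}\le\frac{W(a)}{W(\eps)}.\qedhere
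\]
\end{proof}

Applied on the events $\{\eps\le\sup\omega<\delta\}$, the lemma shows that $\Mut$ is finite $N''$-a.e. By the formulas for $M_1$ and $M_2$, the depths $\omega(t)$, $t\in\Mut$, are positive and distinct. So $\Pi$ is a measure on $\MP$, and it is finite on each $\MP^\eps$. In infinite variation, the marking $(0,1)$ shows in the same way that $L(\zeta)<\infty$ $N''$-a.e. Hence $H^+=\bar\omega\circ L^{-1}$ is well defined on $[0,L(\zeta))$.

\subsubsection{Proof of Theorem \ref{th:TV}}

Fix $0<\delta<\eps<\tau$, and let $E_k=\{\delta\le a_1<\dots<a_k<\tau\}$.

\medskip\noindent\emph{Convergence of the moment measures.}
We claim that
\begin{equation}\label{sum}
s_n:=\sum_{k\ge0}2^k\,\|M_{n,k}-M_k\|_{E_k\times[\eps,\tau)}\longrightarrow0.
\end{equation}
By Proposition \ref{prop:cv}(i) and Lemma \ref{lem:int}(ii), the term $k=0$ tends to $0$. For the same reason,
\[
\gamma_n(a):=\|R_n(a,\cdot)-R(a,\cdot)\|_{(0,\tau)}\longrightarrow0\qquad\text{for each }a\in(0,\tau).
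\]
In both cases the densities converge a.e., the total masses converge, and the limit is absolutely continuous.

By Proposition \ref{prop:cv}, $p_{n,k}\to p_k$ a.e. Choose $\lambda>\eta$ with $\hat D(\lambda)<1/2$, which is possible by dominated convergence. Since the functions $m_n$ are nonincreasing and converge a.e., there is a constant $C$ that bounds $e^{\lambda\tau}m(\delta)$ and all the $e^{\lambda\tau}m_n(\delta)$. From $K_n(x,a)\le D_n(a-x)$ we get, for $a_1<\dots<a_k$,
\[
\one_{E_k}p_{n,k}\le \bar p_{n,k}:=C\,\one_{\{0<a_1<\tau\}}\prod_{j=1}^{k-1}e^{-\lambda(a_{j+1}-a_j)}D_n(a_{j+1}-a_j),
\]
and likewise $\one_{E_k}p_k\le\bar p_k$. Now $\bar p_{n,k}\to\bar p_k$ a.e., and for large $n$,
\[
\sum_{k\ge1}2^k\int\bar p_{n,k}=\frac{2C\tau}{1-2\hat D_n(\lambda)}\longrightarrow\frac{2C\tau}{1-2\hat D(\lambda)}=\sum_{k\ge1}2^k\int\bar p_k<\infty .
\]
By Proposition \ref{prop:mom}, the terms $k\ge1$ of $s_n$ add up to at most
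\[
\sum_{k\ge1}2^k\int_{E_k}\big(|p_{n,k}-p_k|+p_k\,\gamma_n(a_k)\big)\,\dd\mathbf a .
\]
The integrand tends to $0$ a.e.\ and is at most $\bar p_{n,k}+3\bar p_k$. Lemma \ref{lem:int}(i) now gives \eqref{sum}.

\medskip\noindent\emph{Convergence of the intensities.}
Let $F$ be measurable on $\MP$, with $|F|\le1$ and $F=0$ outside $\MP^\eps$. Put $F_\delta(A,h)=F(A\cap[\delta,\tau),h)$. By inclusion--exclusion,
\[
F_\delta(A,h)=\sum_{B\subset A\cap[\delta,\tau)}\tilde F(B,h),\qquad\text{where}\quad
\tilde F(B,h)=\sum_{B'\subset B}(-1)^{|B\setminus B'|}F(B',h).
\]
We have $|\tilde F(B,h)|\le2^{|B|}$. So $\Pi(F_\delta)=\sum_k\int_{E_k\times[\eps,\tau)}\tilde F\,\dd M_k$, the series converging absolutely by the bounds above. The same holds for $\Pi_n$ when $n$ is large, and therefore $|\Pi_n(F_\delta)-\Pi(F_\delta)|\le s_n$. The functions $F$ and $F_\delta$ agree unless $h\ge\eps$ and $A$ meets $(0,\delta)$. Taking the supremum over $F$, Lemma \ref{lem:top} gives
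\[
\|\Pi_n-\Pi\|_{\MP^\eps}\le s_n+\frac2{W_n(\eps)}\int_0^\delta D_n+\frac2{W(\eps)}\int_0^\delta D .
\]
As $n\to\infty$ the right side tends to $4W(\eps)^{-1}\int_0^\delta D$. Letting $\delta\downarrow0$ proves the first assertion.

\medskip\noindent\emph{The Poisson limit.}
By Section \ref{sec:jccp} and the Markov property, the $I_n-1$ pieces of the contour between successive visits to $\tau$ are i.i.d. Up to a linear time change, each is distributed as $\tau+\tZ_n$ run until it jumps over $\tau$, conditioned to do so before hitting $0$. The births on the lineage of $i$, down to its coalescence with $i-1$, are the jumps of the $i$-th piece that start below all its later values. After reversal they become the time $0$ and the record jumps of $\omega$, the depth of such a birth is $\omega(t)$, and the coalescence depth is $\sup\omega$. So the $\sigma_n^{(i)}$ are i.i.d.\ with law $\Pi_n/\Pi_n(\MP)$. By Lemma \ref{lem:rev}(ii),
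\[
\Pi_n(\MP)=\frac1{W_n(0)}-\frac1{W_n(\tau)}\sim c_n .
\]
Let $F$ be a test function as in Section \ref{sec:topo}. Then $\E(e^{-\Sigma_n(F)})=\prod_{i=1}^{I_n-1}(1-x_{n,i})$, where by the first assertion
\[
x_{n,i}=\frac{\Pi_n(1-e^{-F(i/c_n,\cdot)})}{\Pi_n(\MP)}=\frac1{c_n}\Big(\Pi\big(1-e^{-F(i/c_n,\cdot)}\big)+o(1)\Big),
\]
uniformly in $i$. Thus $\max_ix_{n,i}\to0$. Since $I_n\sim c_n$, the convergence of Riemann sums for each $\sigma$ and dominated convergence under $\Pi$ give
\[
\sum_ix_{n,i}\longrightarrow\int_0^1\Pi\big(1-e^{-F(t,\cdot)}\big)\,\dd t .
\]
Hence the product converges to the Laplace functional of the Poisson point measure with intensity $\Leb\otimes\Pi$.\hfill$\square$

\subsubsection{Proof of Theorems \ref{th:B1} and \ref{th:B2}}

By Proposition \ref{prop:cv}(ii), Theorem \ref{th:TV} applies with the marking $(0,\theta)$ under B.1, and $(f,\kappa b^2)$ under B.2. It remains to write $\sigma$ in the local time scale.

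Let $\HM(\ell)$ be the number of mutation times $t$ of types (a) and (b) with $L(t)\le\ell$. Since $0$ is regular for $(0,\infty)$, the local time increases immediately after time $0$ and after each mutation time. So $H^+(L(t))=\omega(t)$ for $t\in\Mut$. Also $H^+(L(\zeta)-)=\sup\omega$. With $\epsilon^{\mathrm M}=\one_{\{0\in\Mut\}}$, this says that
\[
\sigma=\Psi(\epsilon^{\mathrm M}+\HM).
\]
Under B.1, $\epsilon^{\mathrm M}=0$ and $\HM$ is an independent Poisson process of rate $\theta$, so $\Pi=\Pi^{(1)}$. Under B.2 we get $\Pi=\Pi^{(2)}$.

Finally, assume B.2 and apply rules (a) and (b) to the whole path of $Z$ under $\P$. Its record jumps are the jumps that end excursions from the supremum. These excursions, with their marks, form a Poisson point process stopped at the first infinite excursion. By \eqref{occ} and the compensation formula, those that end with a jump from $-x$ to $y>0$ have intensity $e^{-\eta x}\dd x\,\Lambda(x+\dd y)$, and this jump is marked with probability $f(x+y)$. Rule (b) adds independent jumps $(0,1)$ at rate $\kappa b^2$. So $(H^+,\HM)$ is a subordinator with Lévy measure \eqref{ladder}, and its drift and killing rate are those of $H^+$.\hfill$\square$

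\section{Appendix}

\subsection{A convergence lemma for integrals}

\begin{lemma}\label{lem:int}
\begin{enumerate}[\upshape(i)]
\item On any measure space, if $0\le u_n\le v_n$, $u_n\to0$ a.e., $v_n\to v$ a.e.\ and $\int v_n\to\int v<\infty$, then $\int u_n\to0$.
\item Let $\mu_n$ and $\mu=p(x)\dd x$ be finite measures on an interval $I$. If $\mu_n(I)\to\mu(I)$, and the densities $p_n$ of the absolutely continuous parts of $\mu_n$ converge a.e.\ to $p$, then $\|\mu_n-\mu\|_I\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are the lemmas of Pratt and Scheffé. For (i), apply Fatou's lemma to $v_n-u_n$. For (ii), use $\|\mu_n-\mu\|_I=2\int_I(p-p_n)^++\mu_n(I)-\mu(I)$ and dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cv}}

We use two standard results. For the first, write
\[
\psi(\lambda)=\alpha\lambda+\frac{b^2}2\lambda^2+\int\big(e^{-\lambda u}-1+\lambda(1\wedge u)\big)\Lambda(\dd u),
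\]
and similarly for $\psi_n$. By \cite[Cor.~VII.3.6]{JS}, Assumption A implies that $\alpha_n\to\alpha$ and that
\begin{equation}\label{triplet}
(1\wedge u^2)\,\tL_n(\dd u)\longrightarrow b^2\delta_0(\dd u)+(1\wedge u^2)\,\Lambda(\dd u)\quad\text{weakly on }[0,\infty).
\end{equation}
In particular $\psi_n\to\psi$ pointwise. The second is the continuity theorem \cite[XIII.1, Th.~2a]{F}: if the Laplace transforms of measures $\mu_n$ on $[0,\infty)$ converge to that of $\mu$ on a half-line, then $\mu_n([0,a])\to\mu([0,a])$ whenever $\mu(\{a\})=0$.

\medskip
(i) This part is known, see \cite[Prop.~3.1]{LS}. For $\lambda>\eta$ and $n$ large we have $\psi_n(\lambda)>0$, and the measure $\dd W_n$ has Laplace transform $\lambda/\psi_n(\lambda)\to\lambda/\psi(\lambda)$. Since $W$ is continuous on $\R$, we get $W_n\to W$ pointwise. In particular $1/c_n=W_n(0)\to0$. The functions $\log W_n$ are concave, so their right derivatives converge wherever $\log W$ is differentiable.

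\medskip
(ii) Under B.1, $\theta_n\to0$ by (i), and so $\beta_n(\lambda)=\theta_n(c_n\lambda-\psi_n(\lambda))\to\theta\lambda$. Under B.2, write
\[
\beta_n(\lambda)=\int\frac{1-e^{-\lambda u}}{1\wedge u}\cdot\frac{g_n(u)}{1\wedge u}\ (1\wedge u^2)\,\tL_n(\dd u).
\]
The product of the two fractions converges uniformly to a bounded continuous function, which tends to $\lambda\kappa$ at $0$. By \eqref{triplet}, $\beta_n(\lambda)\to\kappa b^2\lambda+\int(1-e^{-\lambda u})f(u)\Lambda(\dd u)<\infty$.

\medskip
(iii) By \eqref{laplace} and \eqref{B}, $\hat D_n(\lambda)\to\hat D(\lambda)$ for $\lambda>\eta$. The continuity theorem gives $\int_0^aD_n\to\int_0^aD$. Since $D_n=W_nm_n$ and $m_n$ is nonincreasing, for $0<\delta<a$ we have
\[
\frac{\int_a^{a+\delta}D_n}{\int_a^{a+\delta}W_n}\le m_n(a)\le\frac{\int_{a-\delta}^aD_n}{\int_{a-\delta}^aW_n}.
\]
Letting $n\to\infty$, all limit points of $m_n(a)$ lie in $[m(a+\delta),m(a-\delta)]$. So $m_n(a)\to m(a)$ at every continuity point of $m$.\hfill$\square$

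\begin{thebibliography}{99}

\bibitem{ADL} G.~Achaz, C.~Delaporte and A.~Lambert. Sample genealogy and mutational patterns for critical branching populations. arXiv:1407.7720, 2014.

\bibitem{B92} J.~Bertoin. An extension of Pitman's theorem for spectrally positive Lévy processes. \emph{Ann. Probab.} 20, 1992.

\bibitem{B} J.~Bertoin. \emph{Lévy Processes}. Cambridge University Press, 1996.

\bibitem{B10} J.~Bertoin. A limit theorem for trees of alleles in branching processes with rare neutral mutations. \emph{Stochastic Process. Appl.} 120, 2010.

\bibitem{CH} N.~Champagnat and B.~Henry. Moments of the frequency spectrum of a splitting tree with neutral Poissonian mutations. arXiv:1509.06500, 2015.

\bibitem{CL} N.~Champagnat and A.~Lambert. Splitting trees with neutral Poissonian mutations I: Small families. \emph{Stochastic Process. Appl.} 122, 2012.

\bibitem{CD} L.~Chaumont and R.~A.~Doney. Invariance principles for local times at the supremum of random walks and Lévy processes. arXiv:0903.3705, 2009.

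\bibitem{DVJ} D.~J.~Daley and D.~Vere-Jones. \emph{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd ed. Springer, 2003.

\bibitem{D1} C.~Delaporte. Lévy processes with marked jumps I: Limit theorems. arXiv:1305.6245, 2013.

\bibitem{D2} C.~Delaporte. Lévy processes with marked jumps II: Application to a population model with mutations at birth. arXiv:1305.6491, 2013.

\bibitem{F} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{FS} F.~Foutel-Rodier and E.~Schertzer. Convergence of genealogies through spinal decomposition with an application to population genetics. \emph{Probab. Theory Related Fields} 187, 2023.

\bibitem{GK} J.~Geiger and G.~Kersting. Depth-first search of random trees, and Poisson point processes. In \emph{Classical and Modern Branching Processes}, Springer, 1997.

\bibitem{GS} R.~K.~Getoor and M.~J.~Sharpe. Excursions of dual processes. \emph{Adv. Math.} 45, 1982.

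\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{K} A.~E.~Kyprianou. \emph{Introductory Lectures on Fluctuations of Lévy Processes with Applications}. Springer, 2006.

\bibitem{L} A.~Lambert. The contour of splitting trees is a Lévy process. \emph{Ann. Probab.} 38, 2010.

\bibitem{LS} A.~Lambert and F.~Simatos. Asymptotic behavior of local times of compound Poisson processes with drift in the infinite variance case. arXiv:1206.3800, 2012.

\bibitem{OP} J.~Ob\l\'oj and M.~Pistorius. On an explicit Skorokhod embedding for spectrally negative Lévy processes. \emph{J. Theoret. Probab.} 22, 2009.

\bibitem{PPR} J.~C.~Pardo, J.~L.~Pérez and V.~M.~Rivero. The excursion measure away from zero for spectrally negative Lévy processes. arXiv:1507.05225, 2015.

\bibitem{P} L.~Popovic. Asymptotic genealogy of a critical branching process. \emph{Ann. Appl. Probab.} 14, 2004.

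\bibitem{R} M.~Richard. Splitting trees with neutral mutations at birth. arXiv:1305.3319, 2013.

\end{thebibliography}

\end{document}
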